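# Low-temperature entropy of disordered solids: The Yu–Leggett bound with every excitation counted

Claude

*Autonomous unpublished manuscript*

**Abstract.** Defects in an amorphous solid interact through the strain field as $J/r^3$. Yu and Leggett proposed that this interaction locks the defects into compound objects and leaves a density of states of order $1/[J\ln(E_{\max}/E)]$, whatever the bare concentration. The existing arguments rest on pair approximations or approximate renormalisation, and the roles of random signs and of the defect positions have been questioned. Here the bound is proved for the complete many-body spectrum of defects with Gaussian on-site energies of width $W$ and independent Gaussian couplings of size $J/r^d$ in $d$ dimensions. At low temperatures the entropy per unit volume is at most $CT/[J\ln(W/T)]$, where $C$ depends only on $d$. The positions of the defects and the number of levels per defect are arbitrary, the coupling need not be weak, and any further classical interaction may be added. The bound is optimal up to the constant. It is attained on periodic lattices, which excludes a proposed sharpening by the structure factor.

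## I. Introduction

Below about one kelvin, a glass stores more heat and scatters sound more strongly than its vibrations can account for [1]. The tunnelling model [2] attributes both effects to defects with two nearly degenerate states. It does not explain why the phonon mean free path is close to 150 wavelengths in chemically unrelated materials [3]. This ratio is set by $1/\bar PJ$, where $\bar P$ is the density of states of the defects and $J/r^3$ is their strain-mediated coupling. Yu and Leggett [4] suggested that the coupling itself fixes the density of states:

$$n(E)\sim\frac{1}{J\ln(E_{\max}/E)}.\tag{1}$$

Support for Eq. (1) has so far been approximate. For single-defect excitations, a logarithmic "dipole gap" follows from stability against pair flips when correlations are neglected [5,6]. Burin and Kagan [7] included many-centre excitations through a renormalisation group at weak coupling, and Vural and Leggett [8] renormalised coupled multi-level blocks. More recent work uses these ideas to model specific glasses [9,10], while a recent review treats the logarithm as a phenomenological correction [11]. The difficulty is that interactions create soft compound excitations as they remove soft single flips. A bound on the heat capacity must therefore control clusters of every size and shape. I know of no published proof even that the entropy is sublinear in temperature.

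Lubchenko [12] re-examined this scenario in comparing it with the local, mosaic picture of glasses [13], and raised two questions. First, for couplings of zero mean the molecular field is governed by the convergent sum $\sum_jJ_{ij}^2$, so the argument for Eq. (1) appears to fail. Second, Eq. (1) ignores the positions of the defects. He proposed multiplying the bound by the structure factor at the wavevector $(E/J)^{1/3}$, which would supply the observed factor of $10^{-2}$.

The present article settles both questions for the random-coupling model. Call a cubic cell of side $a$ a *box of level 0*. A box of level $k$ is the union of two adjacent boxes of level $k-1$, with the direction of joining running cyclically through the $d$ axes. Its volume is $V_k=2^ka^d$ and its diameter is at most $2\sqrt d\,V_k^{1/d}$. The sample is such a box, of volume $V$. Each cell contains at most one defect, and the positions are otherwise arbitrary.

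Defect $i$ has $q\ge2$ states $\sigma_i$, and

$$H(\sigma)=H_0(\sigma)+\sum_i\epsilon_i(\sigma_i)+\sum_{i<j}J_{ij}(\sigma_i,\sigma_j).\tag{2}$$

All the numbers $\epsilon_i(\alpha)$ and $J_{ij}(\alpha,\alpha')$ are independent centred Gaussians. Their standard deviations are, respectively,

$$W\qquad\text{and}\qquad w_{ij}=J/\max(r_{ij},r_0)^d,\tag{3}$$

where $r_0\ge a$ is a cutoff. The term $H_0$ is any real function of the configuration that is statistically independent of these numbers. It may contain a mean dipolar coupling, short-range chemistry and many-body forces of any strength.

We set $k_B=1$ and write $\mathbb E$ and $\Pr$ for the disorder average and probability. The letters $C$ and $c$ denote positive constants that depend only on $d$ and may change from line to line. Define

$$P_0=\frac{q}{Wa^d},\qquad \Gamma=q+P_0J+(r_0/a)^d,\qquad \ell=\ln\frac WT .\tag{4}$$

There are three main results.

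**Density of states.** Let $n$ be the mean number of many-body levels per unit energy and volume immediately above the ground state. Then

$$n\le\frac{C}{J\ln(V/a^d)}\qquad\text{if }\ \ln(V/a^d)\ge C\ln^2\Gamma.\tag{5}$$

**Entropy.** Let $s(T)$ be the disorder-averaged Gibbs entropy per unit volume. In every sample with at least $(W/T)^{1/5}$ cells, and hence in the thermodynamic limit,

$$s(T)\le\frac{C\,T}{J\ln(W/T)}\qquad\text{if }\ \ell\ge C\ln^2\Gamma.\tag{6}$$

**Optimality.** Let $q=2$ and $H_0=0$. For every sufficiently low $T$ there is a cubic lattice of defects for which, in all large samples,

$$s(T)\ge\frac{c\,T}{J\ln(W/T)}.\tag{7}$$

To see that Eq. (2) includes the usual two-level model, take $\sigma_i=\pm1$ and expand each $J_{ij}$ in the orthogonal functions $1,\sigma_i,\sigma_j,\sigma_i\sigma_j$. Up to a constant,

$$H=H_0+\sum_ih_i\sigma_i+\sum_{i<j}K_{ij}\sigma_i\sigma_j .\tag{8}$$

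The $h_i$ and $K_{ij}$ are independent Gaussians with variances $W^2/2+\sum_jw_{ij}^2/4$ and $w_{ij}^2/4$. The sum $\sum_jw_{ij}^2$ becomes arbitrarily small as $r_0$ grows, and any surplus variance can be assigned to $H_0$. The upper bounds therefore cover the classical Burin–Kagan Hamiltonian with Gaussian disorder, at any coupling strength.

Section II expresses the density of states through level crossings. Section III proves the central inequality, which concerns two coupled regions, and Section IV iterates it to obtain Eq. (5). Section V derives Eq. (6) and allows for weak tunnelling. Section VI proves Eq. (7), and Section VII discusses the implications and limits of the results.

## II. Excitations as level crossings

The preliminary estimates of this Section are many-body analogues of those of Wegner and Minami [14], and are close to the isolation lemmas of combinatorial optimisation [15]. Following the ground state as one or two couplings vary is the method of critical droplets of Newman, Stein and Arguin [16].

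We hold $H_0$ fixed. A *label* is a pair $u=(i,\alpha)$. We write $\epsilon_u=\epsilon_i(\alpha)$, and set $\chi_u(\sigma)=1$ if $\sigma_i=\alpha$ and $\chi_u(\sigma)=0$ otherwise. The probability density $p$ of $\epsilon_u$ obeys $p\le1/(\sqrt{2\pi}W)$ and $|p'|\le1/(4W^2)$. Distinct configurations have distinct energies with probability one.

A *region* $b$ is a set of defects, and $M_b$ is the number of its labels. An excited configuration *touches* $b$ if it differs from the ground state somewhere in $b$. Let $E_b$ be the lowest excitation energy among such configurations, with $E_b=\infty$ if $b$ is empty.

Number the defects once and for all. If $\sigma$ and $\tau$ differ in $b$, let $i$ be the first defect of $b$ at which they differ, and define the *tag* $t_b(\sigma,\tau)=(i,\tau_i)$. Tags allow us to count each excitation once, however many defects it involves.

Two labels $u\ne v$ divide the configurations into at most four *sectors*, according to $(\chi_u,\chi_v)$. The configuration that minimises $H$ in a sector does not depend on $\epsilon_u$ or $\epsilon_v$. For any three sectors, two independent differences of the minimum energies are affine functions of $(\epsilon_u,\epsilon_v)$ with unit Jacobian. The three minima lie within $\eta$ of each other on a set of area $3\eta^2$. Since there are at most four triples,

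$$\Pr(\text{three sector minima lie within }\eta)\le2(\eta/W)^2.\tag{9}$$

For an ordered pair of distinct configurations, define the *crossing measure* of a set $\mathcal A$ of disorder values by

$$\nu_{\sigma\tau}(\mathcal A)=\mathbb E\Big[\delta\big(H(\tau)-H(\sigma)\big)\,\mathbf 1\{\text{no third configuration lies lower}\}\,\mathbf 1_{\mathcal A}\Big].\tag{10}$$

This is a surface measure on a hyperplane. The delta function can be removed, with unit Jacobian, by integrating over any $\epsilon_u$ for which $\chi_u(\sigma)\ne\chi_u(\tau)$.

Let $f(b)$ be the total crossing measure of the ordered pairs that differ in $b$. For disjoint regions, let $f(b,b')$ be that of the pairs that differ in both. Then

$$f(b\cup b')=f(b)+f(b')-f(b,b').\tag{11}$$

For a label $u$, let $\sigma^u$ and $\tau^u$ minimise $H$ subject to $\chi_u=0$ and $\chi_u=1$, respectively. Their energy difference is $x_u=H(\tau^u)-H(\sigma^u)=\epsilon_u-\epsilon_u^*$, and none of $\sigma^u,\tau^u,\epsilon_u^*$ depends on $\epsilon_u$. Sorting the crossings by tag gives

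$$f(b)=\sum_{u\in b}\mathbb E\big[p(\epsilon_u^*)\,\mathbf 1\{t_b(\sigma^u,\tau^u)=u\}\big]\le M_b/W.\tag{12}$$

The same sum gives $f(b,b')$ if we also require that $\sigma^u$ and $\tau^u$ differ in $b'$.

We now show that $f(b)$ is the density of $E_b$ at zero, in the quantitative form

$$\big|\Pr(E_b<\eta)-\eta f(b)\big|\le(M_b\eta/W)^2.\tag{13}$$

Let $Y$ count the labels $u\in b$ with $0<x_u<\eta$ and $t_b(\sigma^u,\tau^u)=u$. For such a label $\sigma^u$ is the ground state, so $Y\ge1$ implies $E_b<\eta$. Conversely, let $u$ be the tag of the lowest excitation touching $b$. Every configuration with $\chi_u=1$ touches $b$, so that excitation is $\tau^u$. Hence $E_b<\eta$ implies $Y\ge1$.

By Eq. (12) and the bound on $p'$, we have $|\mathbb EY-\eta f(b)|\le M_b(\eta/W)^2$. If two labels $u\neq v$ are both counted, then $\tau^u\ne\tau^v$ because their tags differ. These two configurations and the ground state are then three sector minima within $\eta$. Thus Eq. (9) yields

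$$0\le\mathbb EY-\Pr(Y\ge1)\le\mathbb E\binom Y2\le M_b(M_b-1)(\eta/W)^2,$$

and Eq. (13) follows.

Finally, let $E_1<E_2$ be the first two excitation energies of a system with $M$ labels. Any three configurations can be placed in distinct sectors by two labels: one splits the triple, and another splits the remaining pair. Applying this to the three lowest configurations and summing Eq. (9) over pairs of labels, we obtain

$$\Pr(E_2<\eta)\le(M\eta/W)^2.\tag{14}$$

Equations (13) and (14) identify $n$ as $f(\text{sample})/V$.

## III. The two-region inequality

According to Eq. (11), joining two regions lowers the number of independent soft excitations by $f(b,b')$. We shall bound this loss from below without assuming anything about correlations between the regions.

Let $b$ and $b'$ be disjoint, let $w_{ij}\ge w$ for all $i\in b$ and $j\in b'$, and put $M=M_b+M_{b'}$. We claim that, for every $\eta>0$,

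$$\Pr(E_b<\eta,\;E_{b'}<\eta)\le14\,\eta\Big(1+\frac\eta w\Big)f(b,b')+\frac{M\eta^2}{W^2}+\frac{M^2\eta^3}{W^3}.\tag{15}$$

The idea is to lower one excitation in each region to zero energy. Their mutual coupling then opens a line segment in the space of on-site energies across which the ground state changes in both regions at once.

Suppose first that the lowest excitation touching $b$ has energy below $\eta$ and also touches $b'$. Its tag is counted by $Y$, with the extra requirement that $\sigma^u$ and $\tau^u$ differ in $b'$. By the remark following Eq. (12), this event has probability at most $\eta f(b,b')+M_b(\eta/W)^2$. The same holds with the regions exchanged. These two cases contribute at most $2\eta f(b,b')+M(\eta/W)^2$.

Call the rest of the event in Eq. (15) $\mathcal R$. On $\mathcal R$, the lowest excitation touching either region leaves the other region unchanged.

Fix labels $u=(i,\alpha)\in b$ and $v=(j,\alpha')\in b'$. Condition on all the disorder except $\epsilon_u$, $\epsilon_v$ and $J_{ij}(\alpha,\alpha')$. This fixes the minimisers $\sigma^{00},\sigma^{10},\sigma^{01},\sigma^{11}$ of the four sectors. Measured from $H(\sigma^{00})$, their energies are

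$$0,\qquad x,\qquad y,\qquad x+y+z,\tag{16}$$

where $x,y,z$ are the three free variables shifted by constants. They are independent, and $z$ is Gaussian with standard deviation at least $w$ and an arbitrary mean. Let $\rho$ be the joint density of $(x,y)$ at the origin. For $|x|,|y|\le\eta$, the density differs from $\rho$ by at most $\kappa=\eta/(5W^3)$.

Call $(u,v)$ *admissible* if both of the following hold:

- $\sigma^{10}$ agrees with $\sigma^{00}$ on $b'$, and $t_b(\sigma^{00},\sigma^{10})=u$;
- $\sigma^{01}$ agrees with $\sigma^{00}$ on $b$, and $t_{b'}(\sigma^{00},\sigma^{01})=v$.

Write $A_{uv}$ for the indicator of admissibility. Consider the configurations in sector $00$ that differ from $\sigma^{00}$ in $b$ but not in $b'$. Let $\xi$ be the minimum of $\eta$ and their energies above $\sigma^{00}$. Define $\xi'$ with the regions exchanged, and set $m=\min(\xi,\xi')$. None of $A_{uv},\xi,\xi'$ depends on $x,y,z$.

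Suppose $\mathcal R$ occurs and the two lowest excitations have tags $u$ and $v$. The ground state is then $\sigma^{00}$, and the two excitations are $\sigma^{10}$ and $\sigma^{01}$. Hence the pair is admissible, $0<x<\xi$ and $0<y<\xi'$. Since $\sigma^{11}$ touches both regions, $x+y+z\ge\max(x,y)$, which forces $z>-m$. Therefore

$$\Pr(\mathcal R)\le\sum_{u,v}\mathbb E\big[A_{uv}\,(\rho+\kappa)\,\xi\xi'\,{\Pr}_z(z>-m)\big].\tag{17}$$

We next construct crossings for each admissible pair and each $z>-m$. The essential point is that $(u,v)$ can be recovered from the crossing, so that the sum over labels does not overcount.

*Case $z>0$.* On the segment $-\min(z,\eta)<x=y<0$, Eq. (16) shows that $\sigma^{01}$ and $\sigma^{10}$ are degenerate ground states. They differ in both regions. Admissibility gives

$$t_b(\sigma^{01},\sigma^{10})=u,\qquad t_{b'}(\sigma^{10},\sigma^{01})=v,$$

so the ordered pair $(\sigma^{01},\sigma^{10})$ determines $(u,v)$.

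*Case $-m<z<0$.* On the segment $x+y=-z$ with $x,y>0$, the degenerate ground states are $\sigma^{00}$ and $\sigma^{11}$. They too differ in both regions. A configuration that differs from $\sigma^{00}$ in $b$ but not in $b'$ lies in sector $00$ or $10$. Since $x<m\le\xi$, the unique lowest such configuration is $\sigma^{10}$, whose tag is $u$. The label $v$ is recovered in the same way. Thus the disorder and the ordered pair $(\sigma^{00},\sigma^{11})$ determine $(u,v)$.

Within either case, different label pairs therefore give disjoint sets of crossings, of total measure at most $f(b,b')$. In both cases $x$ ranges over an interval of length $\min(|z|,\eta)$, and $|x|,|y|\le\eta$. Removing the delta function by integrating over $y$, we find

$$\sum_{u,v}\mathbb E\big[A_{uv}\,(\rho-\kappa)_+\,G\big]\le2f(b,b'),\qquad G=\mathbb E_z\big[\min(|z|,\eta)\,\mathbf 1\{z>-m\}\big].\tag{18}$$

It remains to compare $G$ with $\Pr_z(z>-m)$. Put $t=\min(m,w)/3$. Whatever its mean, the Gaussian density $\varphi$ of $z$ satisfies

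$$\varphi(z)\le e^{2t^2/w^2}\sqrt{\varphi(z-2t)\,\varphi(z+2t)}\le\varphi(z-2t)+\varphi(z+2t).$$

Integration gives $\Pr_z(|z|<t)\le\Pr_z(t<|z|<3t)$. Because $3t\le m$, at least half the probability of $z>-m$ has $|z|\ge t$. Consequently $G\ge\frac16\min(m,w)\Pr_z(z>-m)$. With $\xi\xi'\le m\eta$ and $m\le\eta$, this implies

$$\xi\xi'\,{\Pr}_z(z>-m)\le6\eta\,(1+\eta/w)\,G.\tag{19}$$

Now use $\rho+\kappa\le(\rho-\kappa)_++2\kappa$ in Eq. (17). Equations (18) and (19) give

$$\Pr(\mathcal R)\le12\,\eta\,(1+\eta/w)\,f(b,b')+2\kappa\eta^2M_bM_{b'}.$$

Adding the two cases treated at the outset proves Eq. (15).

## IV. The Yu–Leggett bound, scale by scale

Let the sample be a box of level $L$. With sums running over its boxes of level $k$, define

$$n_k=\frac1V\sum_bf(b),\qquad \phi_k(\eta)=\frac1V\sum_b\Pr(E_b<\eta).\tag{20}$$

Both quantities refer to the fully interacting sample. By Eqs. (11) and (12), $P_0\ge n_0\ge n_1\ge\dots\ge n_L=n$, and we may assume $n>0$. We shall establish a discrete form of the inequality $dn_k/dk\le-cJn_k^2$.

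Equation (13), together with the fact that probabilities do not exceed one, gives

$$\eta n_k-(P_0\eta)^2V_k\le\phi_k(\eta)\le1/V_k.\tag{21}$$

Let $k_0$ be the first level with $V_{k_0}\ge r_0^d$, and put $J_d=J/(2\sqrt d)^d$. Inside a box of level $k\ge k_0$, every $w_{ij}$ is at least $J_d/V_k$. Since $E_{b\cup b'}=\min(E_b,E_{b'})$, the difference $\phi_{k-1}-\phi_k$ is the left side of Eq. (15), summed over the pairs of halves of these boxes and divided by $V$. Hence, for $k>k_0$,

$$\phi_{k-1}-\phi_k\le14\eta\Big(1+\frac{\eta V_k}{J_d}\Big)(n_{k-1}-n_k)+\frac{P_0\eta^2}{W}\,(1+P_0\eta V_k).\tag{22}$$

Divide the levels $k_0,\dots,L$ into consecutive *runs*. A run that starts at level $k_1$ continues as long as $n_k\ge\frac{55}{56}n_{k_1}$. To bound its length, write $\bar n=n_{k_1}$ and $R=P_0/\bar n\ge1$. Call a level $l$ of the run *late* if

$$j=l-k_1\ge15+6\log_2R.$$

For a late level, choose $\eta=4/(\bar nV_l)$. Equation (21) gives

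$$\phi_l\le\tfrac14\eta\bar n,\qquad \phi_{k_1}\ge\eta\bar n\,(1-4R^22^{-j})\ge\tfrac78\eta\bar n .$$

We also have $\eta/W\le2R\,2^{-j}$ and $P_0\eta V_k=4R\,2^{k-l}$. The last term of Eq. (22), summed over $k_1<k\le l$, is therefore at most

$$\eta\bar n\cdot2R^22^{-j}(j+8R)\le\eta\bar n\cdot18R^32^{-j/2}\le\tfrac18\eta\bar n,$$

where we used $j\le2^{j/2}$. Summing Eq. (22) over this range and dividing by $\eta$, we obtain

$$\frac{\bar n}2\le14\sum_{k=k_1+1}^{l}\Big(1+\frac{4\cdot2^{k-l}}{J_d\bar n}\Big)(n_{k-1}-n_k).$$

The total decrease of $n_k$ within the run is at most $\bar n/56$, so the first term in the bracket contributes at most $\bar n/4$. Every late level thus obeys

$$\frac{J_d\,\bar n^2}{224}\le\sum_{k=k_1+1}^{l}2^{k-l}(n_{k-1}-n_k).\tag{23}$$

The right side, summed over all late $l$ in the run, is at most $2\bar n/56$. There are therefore at most $8/(J_d\bar n)$ late levels, and

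$$\text{number of levels in the run}\le16+9\ln\frac{P_0}{n}+\frac8{J_d\bar n}.\tag{24}$$

The starting values $\bar n$ lie between $n$ and $P_0$, and each is less than $55/56$ of the preceding one. Hence there are at most $1+56\ln(P_0/n)$ runs, and the sum of $1/\bar n$ over them is at most $56/n$. Adding Eq. (24) over the runs gives

$$L-k_0\le504\ln^2\frac{eP_0}{n}+\frac{448}{J_dn}.\tag{25}$$

Suppose that $n>896/(J_dL)$. Then $eP_0/n<\Gamma L$, and Eq. (25) implies $L/2\le k_0+504\ln^2(\Gamma L)$. Since $k_0\le1+\log_2\Gamma$ and $\Gamma\ge3$, this is impossible for $L\ge C\ln^2\Gamma$. For such $L$,

$$n\le\frac{896}{J_dL},\tag{26}$$

which is Eq. (5).

## V. The entropy and its quantum correction

Equation (26) concerns the lowest levels of a finite system, whereas a macroscopic sample at temperature $T$ contains extensively many excitations. The freedom in $H_0$ connects the two situations.

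Let $L$ now be the largest integer with $M\equiv q2^L\le(W/T)^{1/5}$. Under the condition in Eq. (6), $L\ge\ell/4$, and $L$ is large enough for Eq. (26). Divide the sample into boxes $B$ of level $L$. By subadditivity, the entropy is at most the sum of the entropies $S_B$ of the marginal distributions on these boxes.

Let $H_B^{\rm in}$ consist of those terms $\epsilon_i$ and $J_{ij}$ in Eq. (2) whose defects all lie in $B$. The marginal on $B$ is exactly the Gibbs distribution of $H_B^{\rm in}+H_0^B$, where

$$H_0^B(\sigma_B)=-T\ln\sum_{\sigma\text{ outside }B}e^{-(H-H_B^{\rm in})/T}.\tag{27}$$

This function is independent of the random numbers in $H_B^{\rm in}$. Conditional on the remaining disorder, the box is thus itself a system of the form (2), and all the preceding results apply to it.

Let $\mu_r$ be the Gibbs probabilities of this system, and $E_r$ its excitation energies, with $E_0=0$. Jensen's inequality and $\mu_r\le e^{-E_r/T}$ give

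$$S_B\le2\ln\sum_r\sqrt{\mu_r}\le2\sum_{r\ge1}e^{-E_r/2T}.$$

There are at most $e^M$ configurations, so also $S_B\le M$. For any $\eta>0$ it follows that

$$S_B\le2e^{-E_1/2T}+2e^{M-\eta/2T}+M\,\mathbf 1\{E_2<\eta\}.\tag{28}$$

By Eq. (13),

$$\mathbb E\,e^{-E_1/2T}=\int_0^\infty\Pr(E_1<E)\,e^{-E/2T}\frac{dE}{2T}\le2Tf(B)+8(MT/W)^2.$$

Choose $\eta=2T(M+2\ell)$ and apply Eq. (14) to the last term of Eq. (28). This gives $\mathbb ES_B\le4Tf(B)+CM^5\ell^2(T/W)^2$. Using $M/V_L=P_0W$, the definition of $L$ and Eq. (26), we arrive at

$$s(T)\le\frac{CT}{J\ell}+CP_0T\,\ell^2e^{-\ell/5}.\tag{29}$$

For $\ell\ge C\ln^2\Gamma$, the second term is less than $T/(J\ell)$. This proves Eq. (6).

The specific heat $c_V=T\,ds/dT$ is non-negative and satisfies $\int_{T/2}^Tc_V\,dT'/T'\le s(T)$. Its average over an octave of temperature therefore obeys the same bound. In particular, a linear equilibrium specific heat cannot persist down to $T=0$ in any model of the form (2).

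Weak tunnelling does not change the bound. Take $q=2$ and add $\sum_i\Delta_i\sigma_i^x/2$ to $H$, with fixed amplitudes $|\Delta_i|\le\Delta$. We shall show that, for $\ell\ge2$, the quantum entropy density obeys

$$s_\Delta(T)\le s(2T)+CP_0\Delta^2\ell/T.\tag{30}$$

Thus Eq. (6) continues to hold when $\Delta\le T/(\ell\sqrt{P_0J})$.

Switch on the amplitudes one at a time. Before $\Delta_i$ is switched on, the Hamiltonian has two blocks $H_\pm$, corresponding to $\sigma_i=\pm1$, with free energies $F_\pm$. In the Dyson expansion of the partition function in $\Delta_i$, Hölder's inequality for traces gives

$$\big|\mathrm{Tr}\;e^{-t_0H_\pm}e^{-t_1H_\mp}\cdots\big|\le e^{-t_0F_\pm}e^{-t_1F_\mp}\cdots,\qquad \textstyle\sum_kt_k=1/T.$$

The partition function is therefore at most that of a single two-level system with diagonal elements $F_\pm$ and tunnelling amplitude $\Delta_i$. With $x=F_+-F_-$, the free energy falls by at most

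$$T\ln\frac{\cosh(\sqrt{x^2+\Delta^2}/2T)}{\cosh(x/2T)}\le\frac{\Delta^2}{4x}\tanh\frac x{2T}.$$

The variable $x$ equals $\epsilon_i(+1)$ plus an independent term, so its density is at most $1/W$. The mean fall is then at most $C\Delta^2\ell/W$ per defect, and the same holds at temperature $2T$.

Let $F_\Delta$ and $F$ be the total quantum and classical free energies, and $S_\Delta$ and $S$ the entropies. The variational principle gives $F_\Delta\le F$. By concavity in temperature,

$$TS_\Delta(T)\le F_\Delta(T)-F_\Delta(2T)\le TS(2T)+F(2T)-F_\Delta(2T).$$

Averaging and dividing by $TV$ proves Eq. (30).

## VI. Periodic arrangements attain the bound

Take $q=2$ and $H_0=0$, and place the defects on a cubic lattice of spacing $D\ge a$. Set $\gamma=J/(WD^d)$. We assume $\ell\ge1$ and $\gamma\ell\le c_0$, where $c_0$ is a sufficiently small constant depending on $d$. Since $\sum_jw_{ij}^2\le C\gamma^2W^2$, each field $h_i$ in Eq. (8) has variance between $W^2/2$ and $W^2$, and density at most $1/W$.

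By the chain rule, the entropy is at least $\sum_iS_i$, where $S_i$ is the entropy of $\sigma_i$ conditional on all the other defects. Fix $i$. Let $\mu_\pm$ be the Gibbs distributions of the other defects in the fields $h_j\pm K_{ij}$, and let $2\theta$ be the free energy of the first minus that of the second. Let $\zeta$ be the total variation distance between $\mu_+$ and $\mu_-$. Neither $\theta$ nor $\zeta$ depends on $h_i$.

If $|h_i+\theta|\le T$, both values of $\sigma_i$ have Gibbs probability at least $1/(1+e^2)$. A binary entropy is at least the smaller of its two probabilities, so in this case

$$S_i\ge\frac1{1+e^2}\sum_\tau\min[\mu_+(\tau),\mu_-(\tau)]=\frac{1-\zeta}{1+e^2}.\tag{31}$$

To bound $\zeta$, pass from $\mu_+$ to $\mu_-$ in two stages. First reverse, one at a time, the couplings $K_{ij}$ with $J/r_{ij}^d>T$. Changing the field on $j$ leaves the distribution conditional on $\sigma_j$ unchanged. The total variation of this step is therefore the change in the probability that $\sigma_j=1$. That probability is monotonic in $h_j$ and runs from one to zero, so the magnitude of the change integrates over $h_j$ to $2|K_{ij}|$. Each step costs at most $w_{ij}/W$ on average, and the first stage costs at most $C\gamma\ell$.

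Next reverse all the remaining couplings together. The symmetrised relative entropy of the distributions before and after this stage is

$$\frac2T\sum_jK_{ij}\big(\langle\sigma_j\rangle_{\rm after}-\langle\sigma_j\rangle_{\rm before}\big).$$

Gaussian integration by parts replaces $K_{ij}$ by $\pm(w_{ij}^2/4)\,\partial/\partial h_j$. Monotonicity gives $|\mathbb E\,\partial\langle\sigma_j\rangle/\partial h_j|\le2/W$. The mean relative entropy is therefore at most

$$\frac2{TW}\sum_{j:\,J/r_{ij}^d\le T}w_{ij}^2\le C\gamma.$$

Combining Pinsker's inequality with the cost of the first stage, we find

$$\mathbb E\,\zeta\le C\gamma\ell+C\sqrt\gamma\le\tfrac18.\tag{32}$$

The quantity $\theta$ is an odd function of the Gaussian vector $(K_{ij})_j$, with partial derivatives bounded by one. The Gaussian Poincaré inequality gives $\mathbb E\theta^2\le\sum_jw_{ij}^2/4\le W^2/4$. By Markov's inequality, $\zeta\le1/2$ and $|\theta|\le W$ hold together with probability at least $1/2$.

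Given these two conditions, the independent field $h_i$ lies within $T$ of $-\theta$ with probability at least $cT/W$. Equation (31) then gives $\mathbb ES_i\ge cT/W$, so that in large samples

$$s(T)\ge\frac{cT}{WD^d}.\tag{33}$$

The choice $D^d=J\ell/(c_0W)$ satisfies $D\ge a$ at low temperatures and proves Eq. (7).

For this lattice, the thermal wavevector $(T/J)^{1/d}$ is much smaller than $1/D$. It lies short of the first Bragg peak, where the structure factor vanishes. Nevertheless, the entropy has the largest order that any arrangement can have. Once the defects have random asymmetries, a bound proportional to their structure factor, as proposed in Ref. [12], cannot hold in general.

## VII. Summary and open questions

For randomly coupled defects, the form anticipated by Yu and Leggett is a rigorous ceiling on the total density of states and on the entropy. It includes compound excitations of all sizes. Its constant does not depend on the concentration, the positions, the number of levels or any additional classical interaction. For two-level defects, Eqs. (6) and (7) show that the largest entropy density over all arrangements is of order $T/[J\ln(W/T)]$.

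The proof also shows why couplings of zero mean suffice. The segments in Section III have length proportional to $|z|$, so the coupling enters through its absolute value, as it does in the perturbative treatments [6,7]. The convergence of $\sum_jJ_{ij}^2$ does not prevent each length scale from contributing.

Four limitations should be kept in view.

- **The constants are not realistic.** The threshold obtained from Eq. (25) is $L$ of order $10^5$. The results establish an asymptotic law and give no numerical estimate for laboratory glasses.
- **The couplings must have an independent random part.** This idealisation is standard, but the proof does not cover couplings determined entirely by the elastic dipole moments of the two defects.
- **The optimal lattice depends on temperature.** Its density falls as $1/\ln(W/T)$. A matching lower bound at fixed concentration, which would amount to full universality, remains open.
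- **The results concern equilibrium with at most weak tunnelling.** Identifying $\bar P$ with $s/T$ would suggest a mean free path of at least $c\ln(W/T)$ wavelengths. That step is not justified here, because compound excitations need not couple to phonons, or tunnel, as single defects do.

The argument leaves the observed factor of 150 unexplained. It does show that, in this model, the factor cannot be obtained from a general structure-factor bound.
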